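\documentclass[11pt,oneside]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lbar}{\overline\lambda}
\newcommand{\vu}{\sigma_u^2}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{The value of conceptual knowledge, by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
\citet{DS} show that conceptual knowledge is worth more when the eigenvalues of an agent's prior variance matrix are more dispersed.
I give a short, elementary proof of this theorem.
Completing a square shows that the value of an optimal sample is the minimum of a function of one variable.
That function is a sum of convex terms, one for each eigenvalue.
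So a mean-preserving spread weakly raises it everywhere, and hence weakly raises its minimum.
The same representation gives short proofs of Davies and Sankar's three other theorems.
\end{abstract}

\section{Introduction}

People who understand how unknowns fit together can learn them from fewer experiments.
\citet[hereafter ``DS'']{DS} call this understanding ``conceptual knowledge'' and measure what it is worth to a Bayesian agent.
Their central theorem says that it is worth more when the agent's uncertainty is concentrated in fewer directions.

This paper gives a simpler proof of that theorem.
The obstacle to proving it is that the agent redesigns her experiments whenever her prior changes.

For example, think of an agronomist with a fixed budget of field trials.
If she is about equally unsure of several nutrients' effects, then she studies them all.
If one nutrient accounts for most of her uncertainty, then she studies it alone.
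The formula for her payoff depends on how many nutrients she studies.
So comparing two priors seems to require comparing two different formulas.

It turns out that one formula is enough.
If the prior variance matrix has eigenvalues~$\lambda_1,\ldots,\lambda_K$ and the data have total precision~$t$, then an optimal sample has value
\begin{equation}
\label{eq:intro}
\pi^*=\frac1K\min_{x>0}\left\{tx^2+\sum_{k=1}^K\frac{(\lambda_k-x)_+^2}{\lambda_k}\right\},
\end{equation}
where~$y_+\equiv\max\{y,0\}$.
The number of directions studied does not appear in~\eqref{eq:intro}.
Each summand is the same convex function of its eigenvalue.
So spreading the eigenvalues cannot lower the expression in braces at any~$x$, and therefore cannot lower~$\pi^*$.
The theorem follows.

\paragraph{Contributions}

The four theorems below are due to DS; my contribution lies in the proofs.
First, I prove their Theorem~1 in full.
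Their argument uses an auxiliary search for a worst-case spread, an exchange argument, a Lipschitz estimate, and a separate step for changes in the optimal sample's rank.
Mine replaces all four with~\eqref{eq:intro}, which comes from expanding a quadratic.

Second, I confirm that~$\pi^*$ is the largest attainable value by expanding one more square.
This takes the place of DS's appeals to the Fan--Lidskii eigenvalue inequalities and the Kuhn--Tucker conditions.

Third, I derive their Theorems~2--4 from~\eqref{eq:intro}.
None of my proofs invokes a result from their paper.

\paragraph{Overview}

Section~\ref{sec:example} shows the idea with two states.
Section~\ref{sec:framework} recalls DS's model, and Section~\ref{sec:prelim} presents~\eqref{eq:intro}.
The main theorem appears in Section~\ref{sec:vck}, along with its companion on sample size.
Sections~\ref{sec:deeper} and~\ref{sec:versus} treat agents who know only some concepts.
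I compare my argument with earlier work in Section~\ref{sec:literature} and close in Section~\ref{sec:conclusion}.
Complete proofs are in Appendix~\ref{app:proofs}; the main theorem needs only~\ref{pf:min} and~\ref{pf:main}.

\section{An illustrative example}
\label{sec:example}

\paragraph{Environment}

The agronomist faces two independent, normally distributed effects with variances~$1+\rho$ and~$1-\rho$, where~$\rho\in[0,1)$.
She has four trials, each with noise variance three, so her total precision is~$t=4/3$.
She divides it between the effects so as to reduce their mean variance as much as possible.

\paragraph{Two formulas}

Her best reduction is
\begin{equation}
\label{eq:example}
\pi^*=\begin{cases}
(2+\rho^2)/(5-2\rho^2) & \text{if}\ \rho\le1/2 \\
2(1+\rho)^2/(7+4\rho) & \text{if}\ \rho>1/2.
\end{cases}
\end{equation}
The formula changes at~$\rho=1/2$, where she stops studying the second effect.
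Here one can check each branch separately to see that~$\pi^*$ grows with~$\rho$.
But with~$K$ effects there are~$K$ branches, and a spread can move many variances at once.

\paragraph{One formula}

Let~$g_x(\ell)\equiv(\ell-x)_+^2/\ell$.
On both branches, $2\pi^*$ is the minimum over~$x>0$ of
\[ \tfrac43x^2+g_x(1+\rho)+g_x(1-\rho). \]
The slope~$g_x'(\ell)=(1-x^2/\ell^2)_+$ is non-decreasing in~$\ell$.
So when~$\rho$ grows, the second term gains at least as much as the third term loses.
This holds at every~$x$, and so we never need to know which branch applies.

\section{Framework}
\label{sec:framework}

The model and definitions in this section are those of DS.

\subsection{Environment}

\paragraph{Prior}

An agent wants to estimate a state vector~$\theta\sim\mathcal{N}(\mu,\Sigma)$ in~$\R^K$, where~$K\ge2$.
The matrix~$\Sigma$ has orthonormal eigenvectors~$v_1,\ldots,v_K$, called ``concepts,'' and eigenvalues~$\lambda_1\ge\cdots\ge\lambda_K>0$ with mean~$\lbar$.
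I call~$\lambda\equiv(\lambda_1,\ldots,\lambda_K)$ the ``spectrum'' and set~$\lambda_{K+1}\equiv0$.

\paragraph{Data}

The agent picks unit vectors~$w^{(1)},\ldots,w^{(n)}$ and sees each~$\theta^Tw^{(i)}$ with independent~$\mathcal{N}(0,\vu)$ noise.
Her sample has Gram matrix~$G\equiv\sum_iw^{(i)}(w^{(i)})^T$ and total precision~$t\equiv n/\vu$.
DS's ``precision index'' is~$\tau\equiv\lbar t$.
Like DS, I ignore indivisibilities: $n\ge0$ is real, and a ``design'' is any positive semi-definite~$G$ with trace~$n$.

\paragraph{Value of a sample}

The agent's loss is her mean squared error across the~$K$ states, so she reports her posterior mean.
By Bayes' rule, her posterior is normal with precision matrix~$\Sigma^{-1}+G/\vu$.
Thus the sample lowers her expected loss by
\[ \pi(G)\equiv\frac1K\tr\left(\Sigma-\left(\Sigma^{-1}+G/\vu\right)^{-1}\right). \]

\subsection{Conceptual knowledge}

DS define the rank
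\begin{equation}
\label{eq:rank}
R^*\equiv\max\left\{k\in\{1,\ldots,K\}:t+\sum_{j=1}^k\frac1{\lambda_j}\ge\frac{k}{\lambda_k}\right\}
\end{equation}
and value
\begin{equation}
\label{eq:value}
\pi^*(\lambda)\equiv\frac1K\left(\sum_{k=1}^{R^*}\lambda_k-(R^*)^2\left(t+\sum_{k=1}^{R^*}\frac1{\lambda_k}\right)^{-1}\right)
\end{equation}
of an ``optimal sample.''
(Proposition~\ref{prop:optimal} justifies the name.)

A ``na\"ive'' agent treats all directions alike and uses the flat spectrum~$\lambda^{(0)}\equiv(\lbar,\ldots,\lbar)$.
For her, \eqref{eq:rank} equals~$K$ and~\eqref{eq:value} equals
\[ \pi^{(0)}\equiv\pi^*(\lambda^{(0)})=\frac{\lbar\tau}{K+\tau}. \]
The ``value of conceptual knowledge'' is~$\Pi\equiv\pi^*(\lambda)-\pi^{(0)}$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The optimal value as a minimum}

For~$x>0$, define
\[ B_\lambda(x)\equiv tx^2+\sum_{k=1}^K\frac{(\lambda_k-x)_+^2}{\lambda_k}. \]
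Also define the ``cutoff''
\[ c\equiv R^*\left(t+\sum_{k=1}^{R^*}\frac1{\lambda_k}\right)^{-1}. \]

\begin{proposition}
\label{prop:min}
For every spectrum~$\lambda$ and every~$t\ge0$, we have~$\lambda_{R^*+1}<c\le\lambda_{R^*}$ and
\[ K\pi^*(\lambda)=B_\lambda(c)=\min_{x>0}B_\lambda(x). \]
\end{proposition}

Intuitively, the graph of~$B_\lambda$ is a convex curve made of parabolic arcs that meet at the eigenvalues.
Definition~\eqref{eq:rank} picks the arc containing the lowest point, and~\eqref{eq:value} is the height of that point divided by~$K$.

\subsection{Optimal samples}

The function~$B_\lambda$ also certifies that no design beats~\eqref{eq:value}.
This recovers DS's Proposition~2.

\begin{proposition}
\label{prop:optimal}
Every design~$G$ satisfies~$\pi(G)\le\pi^*(\lambda)$.
Equality holds for the design
\[ G^*\equiv\vu\sum_{k=1}^{R^*}\left(\frac1c-\frac1{\lambda_k}\right)v_kv_k^T. \]
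\end{proposition}

The design~$G^*$ brings every variance above the cutoff down to it and leaves the others alone.
Proposition~\ref{prop:optimal} gives~$\pi^*$ its meaning, but the proofs of the theorems do not use it.

\subsection{Mean-preserving spreads}
\label{sec:mps}

Let~$F$ and~$F'$ be the empirical distribution functions of spectra~$\lambda$ and~$\lambda'$.
Following \citet{RS}, DS call~$\lambda'$ a ``mean-preserving spread'' (hereafter ``MPS'') of~$\lambda$ if their means agree and~$\int_0^zF'\ge\int_0^zF$ for all~$z>0$.
Now
\[ K\int_0^zF=\sum_{k=1}^K(z-\lambda_k)_+=K(z-\lbar)+\sum_{k=1}^K(\lambda_k-z)_+. \]
So the definition says that the means agree and
\begin{equation}
\label{eq:mps}
\sum_{k=1}^K(\lambda_k'-z)_+\ge\sum_{k=1}^K(\lambda_k-z)_+\quad\text{for all}\ z>0.
\end{equation}
For example, a spectrum is a MPS of any spectrum obtained from it by replacing some entries with their average.
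This is because a sum of positive parts is at least the positive part of the sum.

\section{Value of conceptual knowledge}
\label{sec:vck}

Here is the main theorem.

\begin{theorem}[DS, Theorem~1]
\label{thm:main}
Fix~$t\ge0$. Then
\begin{enumerate}
\item[(i)] $\Pi\ge0$;
\item[(ii)] $\Pi=0$ if~$\lambda_1=\cdots=\lambda_K$; and
\item[(iii)] replacing~$\lambda$ with a MPS of~$\lambda$ weakly raises~$\Pi$.
\end{enumerate}
\end{theorem}

The reason is that a spread lifts the whole graph of~$B_\lambda$ and leaves the na\"ive benchmark unchanged.
The lowest point of the graph may move to another arc, but it cannot move down.

Proposition~\ref{prop:min} also shows how~$\Pi$ depends on the amount of data.

\begin{theorem}[DS, Theorem~2]
\label{thm:tau}
Fix~$\lambda$.
If its entries are all equal, then~$\Pi=0$ for every~$\tau$; in this case, set~$\tau'=0$.
Otherwise, there is a unique~$\tau'>0$ such that
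\begin{equation}
\label{eq:threshold}
\sum_{k=1}^K\min\left\{\frac{\lbar}{\lambda_k},\,1+\frac{\tau'}{K}\right\}=K,
\end{equation}
and~$\Pi$ is strictly increasing in~$\tau$ on~$[0,\tau']$ and strictly decreasing on~$[\tau',\infty)$.
In both cases, $\Pi\to0$ as~$\tau\to\infty$.
\end{theorem}

Intuitively, precision enters~$B_\lambda$ only through the term~$tx^2$, so its marginal value is~$c^2/K$.
Extra data therefore widen the knowledgeable agent's lead exactly when her cutoff exceeds the na\"ive agent's.
The two cutoffs cross once, at~$\tau'$.
DS locate the same threshold by working through the possible ranks; equation~\eqref{eq:threshold} covers all ranks at once.

\section{Deeper conceptual knowledge}
\label{sec:deeper}

DS also consider an agent who knows only the first~$J\in\{0,\ldots,K\}$ concepts.
Her spectrum~$\lambda^{(J)}$ keeps the first~$J$ entries of~$\lambda$ and replaces the others with their average.
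Her knowledge has value~$\Pi^{(J)}\equiv\pi^*(\lambda^{(J)})-\pi^{(0)}$.

\begin{theorem}[DS, Theorem~3]
\label{thm:deeper}
We have~$0=\Pi^{(0)}\le\Pi^{(1)}\le\cdots\le\Pi^{(K)}$, and~$\Pi^{(J)}=\Pi$ whenever~$J\ge R^*$.
\end{theorem}

Learning a concept undoes some averaging, so it is a spread and Theorem~\ref{thm:main} applies.
Once~$J\ge R^*$, the averaged entries all lie below the cutoff, where they do not affect the minimum of~$B_\lambda$.

\section{More concepts or more data?}
\label{sec:versus}

Fix~$\vu$ and a target~$\pi_0\ge0$.
Let~$n_{\pi_0}^{(J)}$ be the least~$n\ge0$ at which~$\pi^*(\lambda^{(J)})\ge\pi_0$, or infinity if there is no such~$n$.

\begin{theorem}[DS, Theorem~4]
\label{thm:versus}
The required sample size~$n_{\pi_0}^{(J)}$ weakly falls when
\begin{enumerate}
\item[(i)] $J$ rises, or
\item[(ii)] $\lambda$ is replaced with a MPS of~$\lambda$.
\end{enumerate}
\end{theorem}

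Both changes spread~$\lambda^{(J)}$.
So they make samples of every size weakly more valuable, and the agent reaches her target no later.

\section{Related literature}
\label{sec:literature}

\paragraph{The original proof}

DS prove Theorem~\ref{thm:main} through their Lemma~B3, which works directly with~\eqref{eq:value}.
They first reduce to the case in which the rank stays fixed.
They then set up a constrained problem for the spread that minimizes~$\sum_{k\le R^*}1/\lambda_k'$, show by an exchange argument that its solution lowers none of the leading eigenvalues, and finish with a Lipschitz bound.

The first of these steps is delicate.
In the September 2025 draft, it rests on the claim that~$R^*$ maximizes the expression in~\eqref{eq:value} over all ranks in~$\{1,\ldots,K\}$.
That claim can fail, because ranks above~$R^*$ call for negative numbers of observations.
For example, at~$\rho=3/4$ the correct branch of~\eqref{eq:example} equals~$49/80$, while the other equals~$41/62>49/80$.
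Proposition~\ref{prop:min} makes the step unnecessary and confirms the theorem as DS state it.

\paragraph{Optimal design}

Maximizing~$\pi(G)$ is a Bayesian A-optimal design problem \citep{Chaloner}.
Its ``water-filling'' solution~$G^*$ is familiar in signal processing \citep{KS}.
\citet{KMSX} solve the version with indivisible observations for a broad class of criteria.
A close precursor of Theorem~\ref{thm:main}(iii) is due to \citet{BO}, who use majorization to show that spatial correlation improves optimally trained estimates of wireless channels.%
\footnote{I have not been able to consult their full text, and so do not compare their proof with mine step by step.}

\paragraph{Duality}

The function~$B_\lambda$ is the Lagrangian dual of the water-filling problem, with multiplier~$x^2$ on the precision budget.
Such duals are standard \citep[Chapter~5]{BV}, and I claim no novelty for the device.
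What I have not seen elsewhere is its use to prove DS's theorems.

\citet{SP} give a related representation of the optimal loss, on a finite design space, as a minimum of functions that are affine in~$\Sigma$.
This suggests another route to Theorem~\ref{thm:main}: identify~\eqref{eq:value} with the design optimum, deduce that it is symmetric and convex in the eigenvalues, and cite the theorem that such functions are Schur-convex \citep[Chapter~3]{MOA}.
My proof needs neither the design problem nor that theorem, because~$B_\lambda$ separates into one term per eigenvalue.

\paragraph{Convex order}

That spreads raise sums of convex functions goes back to \citet{HLP}, and is known to economists through \citet{RS}.
So does the method of writing a convex function as a mixture of the functions~$(\ell-z)_+$.
Equation~\eqref{eq:mixture} writes out the one mixture I need.

\section{Conclusion}
\label{sec:conclusion}

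DS's formula for the value of an optimal sample is the minimum of a convex function of one variable.
Their theorems describe how that function moves.
Spreading the eigenvalues or learning a concept lifts it pointwise, and collecting data adds a multiple of~$x^2$ to it.

This view may help with DS's question of how an agent should divide a budget between concepts and data.
At any depth of knowledge, the marginal value of an observation is~$c^2/(K\vu)$, where~$c$ is the cutoff at that depth.
So whether a new concept complements or substitutes for data depends only on whether it raises or lowers the cutoff.

\begin{thebibliography}{99}

\bibitem[Bj\"ornson and Ottersten(2010)]{BO}
Bj\"ornson, E. and Ottersten, B. (2010).
A framework for training-based estimation in arbitrarily correlated Rician MIMO channels with Rician disturbance.
\emph{IEEE Transactions on Signal Processing}, 58(3):1807--1820.

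\bibitem[Boyd and Vandenberghe(2004)]{BV}
Boyd, S. and Vandenberghe, L. (2004).
\emph{Convex Optimization}. Cambridge University Press.

\bibitem[Chaloner(1984)]{Chaloner}
Chaloner, K. (1984).
Optimal Bayesian experimental design for linear models.
\emph{Annals of Statistics}, 12(1):283--300.

\bibitem[Davies and Sankar(2025)]{DS}
Davies, B. and Sankar, A. (2025).
The value of conceptual knowledge. arXiv:2509.09170.

\bibitem[Hardy et~al.(1929)]{HLP}
Hardy, G.~H., Littlewood, J.~E., and P\'olya, G. (1929).
Some simple inequalities satisfied by convex functions.
\emph{Messenger of Mathematics}, 58:145--152.

\bibitem[Kleywegt et~al.(2026)]{KMSX}
Kleywegt, A.~J., Milz, J., Singh, M., and Xie, W. (2026).
Optimal spectral design with prior information. arXiv:2605.27837.

\bibitem[Kotecha and Sayeed(2004)]{KS}
Kotecha, J.~H. and Sayeed, A.~M. (2004).
Transmit signal design for optimal estimation of correlated MIMO channels.
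\emph{IEEE Transactions on Signal Processing}, 52(2):546--557.

\bibitem[Marshall et~al.(2011)]{MOA}
Marshall, A.~W., Olkin, I., and Arnold, B.~C. (2011).
\emph{Inequalities: Theory of Majorization and Its Applications}. Springer, second edition.

\bibitem[Rothschild and Stiglitz(1970)]{RS}
Rothschild, M. and Stiglitz, J.~E. (1970).
Increasing risk: I. A definition.
\emph{Journal of Economic Theory}, 2(3):225--243.

\bibitem[Sagnol and Pauwels(2018)]{SP}
Sagnol, G. and Pauwels, E. (2018).
An unexpected connection between Bayes $A$-optimal designs and the group lasso. arXiv:1809.01931.

\end{thebibliography}

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{\thesection\arabic{equation}}

\section{Proofs}
\label{app:proofs}

\subsection{Claims in Section~\ref{sec:prelim}}

\subsubsection{Proof of Proposition~\ref{prop:min}}
\label{pf:min}

Write~$R\equiv R^*$ and~$A\equiv t+\sum_{k\le R}1/\lambda_k$, so that~$c=R/A$.
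The inequality in~\eqref{eq:rank} holds at~$k=R$, which says~$A\ge R/\lambda_R$.
If~$R<K$, then it fails at~$k=R+1$, which says~$A<R/\lambda_{R+1}$.
Thus~$\lambda_{R+1}<c\le\lambda_R$.

For~$\lambda_{R+1}<x\le\lambda_R$, only the first~$R$ summands of~$B_\lambda(x)$ contribute, and expanding them gives
\[ B_\lambda(x)=\sum_{k\le R}\lambda_k-2Rx+Ax^2=K\pi^*(\lambda)+A(x-c)^2. \]
So~$B_\lambda(c)=K\pi^*(\lambda)$, and the left derivative of~$B_\lambda$ at~$c$ is zero.
But~$B_\lambda$ is convex and differentiable, because~$y\mapsto y_+^2$ is.
Hence~$c$ minimizes it.\qed

\subsubsection{Proof of Proposition~\ref{prop:optimal}}

Let~$P\equiv\Sigma^{-1}+G/\vu$, let~$d_k\equiv\min\{\lambda_k,c\}$, and let~$s_k\equiv v_k^TGv_k/\vu$.
The~$s_k$ are non-negative and sum to~$t$.
For each~$k$,
\[ 0\le\left\lVert P^{-1/2}v_k-d_kP^{1/2}v_k\right\rVert^2=v_k^TP^{-1}v_k-2d_k+d_k^2\left(\frac1{\lambda_k}+s_k\right), \]
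and so
\[ \lambda_k-v_k^TP^{-1}v_k\le\frac{(\lambda_k-d_k)^2}{\lambda_k}+s_kd_k^2\le\frac{(\lambda_k-c)_+^2}{\lambda_k}+s_kc^2. \]
Summing over~$k$ gives~$K\pi(G)\le B_\lambda(c)=K\pi^*(\lambda)$.

The matrix~$G^*$ is positive semi-definite because~$c\le\lambda_{R^*}$, and has trace~$n$ by the definition of~$c$.
When~$G=G^*$, the matrix~$P^{-1}$ has eigenvalue~$c$ on~$v_k$ for~$k\le R^*$ and eigenvalue~$\lambda_k$ on the remaining~$v_k$.
Thus~$K\pi(G^*)=\sum_{k\le R^*}\lambda_k-R^*c=K\pi^*(\lambda)$.\qed

\subsection{Claims in Sections~\ref{sec:vck}--\ref{sec:versus}}

\subsubsection{Proof of Theorem~\ref{thm:main}}
\label{pf:main}

For all~$\ell,x>0$ we have
\begin{equation}
\label{eq:mixture}
\frac{(\ell-x)_+^2}{\ell}=\int_x^\infty(\ell-z)_+\,\frac{2x^2}{z^3}\,\mathrm{d}z,
\end{equation}
since both sides equal zero if~$\ell\le x$ and~$\ell-2x+x^2/\ell$ otherwise.
Let~$\lambda'$ be a MPS of~$\lambda$.
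Multiplying~\eqref{eq:mps} by~$2x^2/z^3$ and integrating over~$z>x$ gives~$B_{\lambda'}(x)\ge B_\lambda(x)$ for every~$x>0$.
So, by Proposition~\ref{prop:min},
\begin{equation}
\label{eq:monotone}
\pi^*(\lambda')\ge\pi^*(\lambda).
\end{equation}
This proves~(iii), because the spread preserves~$\lbar$ and hence~$\pi^{(0)}$.
It proves~(i), because~$\lambda$ is a MPS of~$\lambda^{(0)}$.
Finally, (ii) is the case~$\lambda=\lambda^{(0)}$.\qed

\subsubsection{Proof of Theorem~\ref{thm:tau}}

The limit follows from~$0\le\Pi\le\lbar-\pi^{(0)}=K\lbar/(K+\tau)$, and the flat case is Theorem~\ref{thm:main}(ii).
It remains to sign the derivative of~$\Pi$.

The function~$T(x)\equiv\sum_k(1/x-1/\lambda_k)_+$ is a continuous, strictly decreasing bijection from~$(0,\lambda_1]$ to~$[0,\infty)$.
Since~$\lambda_{R^*+1}<c\le\lambda_{R^*}$, we have~$T(c)=t$.
So the cutoff~$c=c(t)$ is continuous in~$t$.
Let~$V(t)\equiv K\pi^*(\lambda)$ and take~$0\le t_1<t_2$.
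Using each precision's cutoff as a trial point in the other's minimization gives
\[ c(t_2)^2\le\frac{V(t_2)-V(t_1)}{t_2-t_1}\le c(t_1)^2. \]
Thus~$V'(t)=c^2$.
The same argument applies to~$\lambda^{(0)}$, whose cutoff is~$c_0\equiv\lbar/(1+\tau/K)\le\lambda_1$.
Therefore~$\partial\Pi/\partial t=(c^2-c_0^2)/K$.
Since~$T$ is strictly decreasing, this derivative has the sign of
\[ \lbar\left(T(c_0)-T(c)\right)
=\sum_{k=1}^K\left(1+\frac\tau K-\frac{\lbar}{\lambda_k}\right)_+-\tau
=K-\sum_{k=1}^K\min\left\{\frac{\lbar}{\lambda_k},\,1+\frac\tau K\right\}. \]

Suppose~$\lambda$ is not flat, so that~$\lambda_1>\lbar>\lambda_K$.
The last expression is continuous in~$\tau$ and positive at~$\tau=0$.
It decreases strictly until~$1+\tau/K=\lbar/\lambda_K$.
From then on it equals~$K-\sum_k\lbar/\lambda_k$, which is negative by the arithmetic--harmonic mean inequality.
So it has a unique zero~$\tau'>0$, is positive before~$\tau'$, and is negative after.\qed

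\subsubsection{Proof of Theorem~\ref{thm:deeper}}

We have~$\Pi^{(0)}=0$ by definition.
For~$J<K$, averaging the last~$K-J$ entries of~$\lambda^{(J+1)}$ yields~$\lambda^{(J)}$.
So~$\lambda^{(J+1)}$ is a MPS of~$\lambda^{(J)}$, and~\eqref{eq:monotone} gives~$\Pi^{(J+1)}\ge\Pi^{(J)}$.

If~$J\ge R^*$, then~$\lambda^{(J)}$ and~$\lambda$ differ only in positions where both entries are at most~$\lambda_{R^*+1}<c$.
So~$B_{\lambda^{(J)}}$ and~$B_\lambda$ agree near~$c$.
Thus~$c$ is a local, and by convexity global, minimizer of~$B_{\lambda^{(J)}}$.
The two minima coincide, and so~$\Pi^{(J)}=\Pi$.\qed

\subsubsection{Proof of Theorem~\ref{thm:versus}}

We show that each change weakly raises~$\pi^*(\lambda^{(J)})$ at every~$n$, and so weakly enlarges the set of sample sizes that meet the target.
For~(i), this is Theorem~\ref{thm:deeper}.

For~(ii), let~$\lambda'$ be a MPS of~$\lambda$, and let~$S_m'$ and~$S_m$ be the sums of their first~$m$ entries.
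For~$m\ge1$, taking~$z=\lambda_m'$ in~\eqref{eq:mps} gives
\[ S_m-mz\le\sum_{k=1}^K(\lambda_k-z)_+\le\sum_{k=1}^K(\lambda_k'-z)_+=S_m'-mz, \]
and so~$S_m\le S_m'$.
Now let~$z>0$ be arbitrary.
The entries of~$\lambda^{(J)}$ are non-increasing, and either all or none of the last~$K-J$ exceed~$z$.
Hence
\[ \sum_{k=1}^K\left(\lambda_k^{(J)}-z\right)_+=\max_{m\in\{0,\ldots,J\}\cup\{K\}}(S_m-mz), \]
and likewise for~$\lambda'$.
So~$(\lambda')^{(J)}$ and~$\lambda^{(J)}$ satisfy~\eqref{eq:mps}.
They also have equal means, and so~\eqref{eq:monotone} applies to them.\qed

\end{document}
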